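\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Complete Lagrangian self-shrinkers with constant $S$]
{A short proof of the classification of complete Lagrangian
self-shrinkers in $\mathbb R^4$ with constant norm of the second
fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng, Hori and Wei that a complete
Lagrangian self-shrinker in $\mathbb R^4$ whose second fundamental form has
constant length is a plane, a round cylinder or the Clifford torus. If the
position vector $X$ is bounded, the Hessian of $|X|^2$ at its supremum and
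infimum forces $|X|^2\equiv2$. If $X$ is unbounded, a first order differential
inequality along the gradient lines of $|X|$ shows that the mean curvature
vector is parallel far from the origin.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An immersion $X:M^n\to\mathbb R^{n+p}$ with mean curvature vector $\vec H$ is a
\emph{self-shrinker} if
\begin{equation}\label{shrinker}
\vec H+X^{\perp}=0,
\end{equation}
where $\perp$ is the projection to the normal space. Such an immersion moves by
homotheties under the mean curvature flow, and by Huisken's monotonicity formula
\cite{Hu} these solutions describe the type I singularities of the flow.
Throughout, $M$ is connected and has no boundary, and $S$ is the squared norm of
the second fundamental form $h$.

\vskip2mm
\noindent
In codimension one, Ding and Xin \cite{DX} showed that planes, round cylinders
and round spheres are the only complete self-shrinkers in $\mathbb R^3$ with
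constant $S$ and polynomial volume growth. Guang \cite{G} found a shorter proof.
Cheng and Ogata \cite{CO} dispensed with the growth condition, using the maximum
principle of Cheng and Peng \cite{CP}. Hypersurfaces of $\mathbb R^4$ with
constant $S$ were recently treated by Fu and Yang \cite{FY} and by Guan and Zhao
\cite{GZ}.

\vskip2mm
\noindent
In codimension two, a surface in $\mathbb R^4=\mathbb C^2$ is \emph{Lagrangian}
if the complex structure $J$ carries its tangent planes to its normal planes.
Castro and Lerma \cite{CL} obtained several characterizations of the Clifford
torus among compact Lagrangian self-shrinkers. Li and Wang \cite{LW} proved,
with the help of the Gauss--Bonnet theorem, that it is the only compact one with
$S\le 2$, and the only compact one with constant $S$. The complete case was
settled by Cheng, Hori and Wei \cite{CHW}. Their theorem is in turn an
ingredient in the classification of complete Lagrangian self-shrinkers with
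constant $|\vec H|$ by Li, Wei and Xing \cite{LWX}. Our aim is to give a simple
proof of it.

\begin{theorem}[Cheng, Hori and Wei]\label{main}
Let $X:M^2\to\mathbb R^4$ be a complete Lagrangian self-shrinker with constant
$S$. Then, after a unitary transformation, $X$ is a Riemannian covering of one
of the following surfaces:
\begin{enumerate}
\item the plane $\mathbb R^2$, with $S=0$;
\item the cylinder $S^1(1)\times\mathbb R$, with $S=1$;
\item the Clifford torus $S^1(1)\times S^1(1)$, with $S=2$.
\end{enumerate}
\end{theorem}

\noindent
We do not assume that $M$ is orientable or that $X$ is proper or embedded.
Coverings must be allowed because the hypotheses pass to covering spaces.

\vskip2mm
\noindent
The proof in \cite{CHW}, which is the only earlier one known to us, computes the
drift Laplacian of $|\nabla h|^2$ in two ways. It then goes through a long list
of cases at the supremum and the infimum of $|\vec H|^2$. The proof below needs
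no formula or estimate for $|\nabla^2h|$. Apart from the structure equations, it
relies on two classical results: Omori's maximum principle and the analyticity
of solutions of elliptic systems. It has two parts.

If $X$ is bounded, the Hessian of $|X|^2$ at its supremum gives $S\geq2$,
through the algebraic identity \eqref{key}. The infimum gives $S\le2$, and the
two equality cases give $|X|^2\equiv 2$.

If $X$ is unbounded and $S>0$, then far from the origin
$|\nabla^\perp\vec H|^2$ either vanishes or grows exponentially along the
gradient lines of $|X|$. It is bounded by the Simons identity, so it vanishes,
and this produces the cylinder.

\vskip2mm
\noindent
Several of the ideas have appeared before. The Simons identity and the argument
at the infimum of $|X|^2$ are those of \cite[Lemma 2.1 and Theorem 4.1]{CHW};
see also \cite{G,LW} for the use of a minimum point of $|X|^2$. We prove both in
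full. The closest precedent for the overall plan is the work of Fu and Yang
\cite{FY} on hypersurfaces. They exclude unbounded $X$ when $S>1$ by means of a
bound for $\nabla^2h$, and then apply Omori's principle at the supremum of
$|X|^2$. Gradient lines of $|X|$ are followed, towards the origin, in
\cite{LWX}. What we add is the use of \eqref{key} and the differential
inequality in Lemma \ref{far}.

\section{Preliminaries}

\noindent
Let $X:M^2\to\mathbb R^4$ be a Lagrangian self-shrinker and let $e_1,e_2$ be a
local orthonormal tangent frame with dual frame $\omega_1,\omega_2$. All indices
run over $1,2$. We put
\[
C_{ijk}=\langle h(e_i,e_j),Je_k\rangle,\qquad C_{ijkl}=\nabla_lC_{ijk},
\qquad S=\sum_{i,j,k}C_{ijk}^2 .
\]
Since $J$ is parallel, the Gauss and Weingarten formulas read
\begin{equation}\label{GW}
de_i=\nabla e_i+\sum_{j,k}C_{ijk}\,\omega_j\,Je_k,\qquad d(Je_i)=J\,de_i,
\end{equation}
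and $C_{ijk}$ is totally symmetric. By the Codazzi equation, so is $C_{ijkl}$.

Define tangent vector fields $V,W$ and symmetric tensors $A,B$ by
\begin{gather*}
V=X^{\top},\qquad \vec H=JW,\qquad W_k=\sum_iC_{iik},\\
A_{ij}=\sum_kC_{ijk}W_k,\qquad B_{ij}=\sum_kC_{ijk}V_k,
\end{gather*}
and write $H=|\vec H|=|W|$. Then $\operatorname{tr}A=H^2$. The Gauss equation
gives, for the Gaussian curvature $K$,
\begin{equation}\label{Gauss}
\sum_{i,j}C_{ijk}C_{ijl}=A_{kl}-K\delta_{kl},\qquad 2K=H^2-S .
\end{equation}
Equation \eqref{shrinker} says that
\begin{equation}\label{X}
X=V-JW,\qquad\text{and hence}\qquad |X|^2=|V|^2+H^2 .
\end{equation}
We differentiate $X=V-JW$ by \eqref{GW} and separate the tangential and normal
parts. Since $V=\frac12\nabla|X|^2$, the result is
\begin{gather}
\tfrac12\nabla_i\nabla_j|X|^2=\nabla_iV_j=\delta_{ij}-A_{ij},\label{dV}\\
B_{ij}=\nabla_iW_j=C_{11ij}+C_{22ij}.\label{dW}
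\end{gather}
In particular $|B|=|\nabla^\perp\vec H|$. From the definition of $B$ and
\eqref{dV},
\begin{equation}\label{dB}
\nabla_kB_{ij}=\sum_lC_{ijkl}V_l+\sum_lC_{ijl}(\delta_{kl}-A_{kl}).
\end{equation}
When $S$ is constant, $\nabla_kS=0$ reads
\begin{equation}\label{dS}
C_{111}C_{111k}+3C_{112}C_{112k}+3C_{122}C_{122k}+C_{222}C_{222k}=0,
\qquad k=1,2.
\end{equation}

\begin{lemma}\label{simons}
If $S$ is constant, then
\begin{equation}\label{Simons}
|\nabla C|^2=\tfrac12S(S-2)+(S-H^2)^2+\bigl|A-\tfrac12H^2I\bigr|^2 .
\end{equation}
Moreover, $H$, $|A|$, $|\nabla C|$ and $|B|$ are bounded in terms of $S$.
\end{lemma}

\begin{proof}
On a surface, the Ricci identity for a $1$-form $\xi$ is
$(\nabla_l\nabla_k-\nabla_k\nabla_l)\xi_i=K(\delta_{il}\xi_k-\delta_{ik}\xi_l)$.
Applying it to each index of $C$ and using \eqref{dW}, we get
\[
\Delta C_{ijk}=\sum_l\nabla_l\nabla_kC_{ijl}
=\nabla_kB_{ij}+K(3C_{ijk}-\delta_{ik}W_j-\delta_{jk}W_i).
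\]
We contract this with $C_{ijk}$ and insert \eqref{dB}. The term containing $V$
is $\frac12\langle V,\nabla S\rangle=0$, so \eqref{Gauss} yields
\[
0=\tfrac12\Delta S=|\nabla C|^2+S-(|A|^2-KH^2)+K(3S-2H^2).
\]
Substituting $2K=H^2-S$ and $|A|^2=|A-\frac12H^2I|^2+\frac12H^4$ gives
\eqref{Simons}. The Cauchy--Schwarz inequality gives $H^2\le2S$ and
$|A|^2\le SH^2$. Hence \eqref{Simons} bounds $|\nabla C|$, and \eqref{dW} then
bounds $|B|$.
\end{proof}

\noindent
We shall use the maximum principle in its original form for the Hessian.

\begin{lemma}[Omori {\cite[Theorem A$'$]{O}}]\label{omori}
Let $(M,g)$ be a complete Riemannian manifold with sectional curvature bounded
from below, and let $f$ be a smooth function on $M$ that is bounded from above.
Then there are points $p_m\in M$ with
\[
f(p_m)\to\sup f,\qquad |\nabla f|(p_m)\to0,\qquad
\nabla^2f(p_m)\le\tfrac1m\,g .
\]
\end{lemma}

\section{Examples of Lagrangian self-shrinkers in $\mathbb R^4$}

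\noindent
In this section we describe the surfaces of Theorem \ref{main} and show how to
recognize them.

\begin{example}\label{models}
In the coordinates $(z_1,z_2)$ of $\mathbb C^2$, the plane, the cylinder and the
Clifford torus are
\[
\{\operatorname{Im}z_1=\operatorname{Im}z_2=0\},\qquad
\{|z_1|^2=1,\ \operatorname{Im}z_2=0\},\qquad
\{|z_1|^2=|z_2|^2=1\}.
\]
They are Lagrangian self-shrinkers with $S=0$, $1$ and $2$, respectively.
\end{example}

\begin{example}
Any product of two self-shrinking plane curves is a Lagrangian self-shrinker.
There are complete self-shrinking curves that are dense in an annulus
\cite{Ha}. Their products with the unit circle are complete and bounded but not
compact. Thus a bound on $X$ does not by itself provide extremal points of
$|X|^2$, and this is why Lemma \ref{omori} is needed.
\end{example}

\begin{lemma}\label{continuation}
Let $\Sigma$ be one of the surfaces in Example \ref{models}. If a complete
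self-shrinker $X:M^2\to\mathbb R^4$ maps a nonempty open subset of $M$ into
$\Sigma$, then $X$ is a Riemannian covering of $\Sigma$.
\end{lemma}

\begin{proof}
Near any point, and in suitable orthonormal coordinates, $X$ is the graph of an
$\mathbb R^2$-valued function $u$ on a disc. By \eqref{shrinker},
\[
\sum_{i,j}g^{ij}u_{ij}=\sum_ix_iu_i-u,\qquad
g_{ij}=\delta_{ij}+\langle u_i,u_j\rangle .
\]
Smooth solutions of a real analytic elliptic system are real analytic \cite{M},
so $u$ is real analytic. Hence, for a polynomial $P$ on $\mathbb R^4$, the
interior of the zero set of $P\circ X$ is closed in $M$. As $\Sigma$ is defined
by polynomial equations and $M$ is connected, $X(M)\subset\Sigma$. Now
$X:M\to\Sigma$ is a local isometry from a complete surface to a connected one,
and is therefore a covering.
\end{proof}

\noindent
The next fact is known (compare \cite{CL}), and its proof is brief.

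\begin{lemma}\label{torus}
A complete Lagrangian self-shrinker in $\mathbb R^4$ with $|X|^2\equiv2$ is,
after a unitary transformation, a Riemannian covering of the Clifford torus.
\end{lemma}

\begin{proof}
Here $V=0$, so \eqref{X}, \eqref{dV} and \eqref{dW} give $H^2=2$, $A=I$ and
$\nabla W=0$. On a small disc take a frame with $W=\sqrt2\,e_1$. This frame is
parallel. From $A=I$ and $W_2=0$ we get $C_{111}=C_{122}=1/\sqrt2$ and
$C_{112}=C_{222}=0$. By \eqref{GW}, the unit vectors
$u_\pm=(e_1\pm e_2)/\sqrt2$ satisfy
\[
du_\pm=\tfrac1{\sqrt2}(\omega_1\pm\omega_2)\,Ju_\pm .
\]
So the mutually orthogonal complex lines $\mathbb Cu_+$ and $\mathbb Cu_-$ are
constant. The point $X=-JW=-Ju_+-Ju_-$ lies on the product of their unit
circles, and Lemma \ref{continuation} applies.
\end{proof}

\section{Proof of the main result}

\noindent
We begin with the case of a bounded position vector.

\begin{theorem}\label{bounded}
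Let $X:M^2\to\mathbb R^4$ be a complete Lagrangian self-shrinker with constant
$S$. If $|X|$ is bounded, then $|X|^2\equiv2$.
\end{theorem}

\begin{proof}
At any point we can choose a frame with $W=He_1$. Put $\lambda_1=C_{111}$,
$\lambda_2=C_{122}$ and $\lambda=C_{112}$. Then
\[
C_{222}=-\lambda,\qquad H=\lambda_1+\lambda_2,\qquad
A_{11}=H\lambda_1,\qquad A_{22}=H\lambda_2,
\]
and
\begin{equation}\label{key}
S=\lambda_1^2+3\lambda_2^2+4\lambda^2
=2H\lambda_2+(\lambda_1-\lambda_2)^2+4\lambda^2 .
\end{equation}
Since $K\geq-S/2$, Lemma \ref{omori} applies to $|X|^2$ and to $-|X|^2$. We use
the above frames along each of the two resulting sequences. By Lemma
\ref{simons}, we may assume that the components of $C$ and $\nabla C$ converge,
and we denote limits by a bar. Along both sequences $V\to0$. Hence $\bar B=0$,
and $|X|^2\to\bar H^2$ by \eqref{X}.

\vskip2mm
\noindent
{\bf Step 1: the supremum of $|X|^2$.}
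By \eqref{dV} we have $\bar H\bar\lambda_2\geq1$, so \eqref{key} gives $S\geq2$.
If $S=2$, then \eqref{key} forces $\bar H\bar\lambda_2=1$ and
$\bar\lambda_1=\bar\lambda_2$, so that $\bar H^2=2\bar H\bar\lambda_2=2$. Thus
\begin{equation}\label{sup}
S\geq2,\qquad\text{and}\qquad \sup|X|^2=2\ \text{ if }\ S=2 .
\end{equation}

\vskip2mm
\noindent
{\bf Step 2: the infimum of $|X|^2$.}
Bars now refer to the second sequence, for which \eqref{dV} gives
$\bar H\bar\lambda_1\le1$. Put $a=\bar C_{1111}$ and $b=\bar C_{1112}$. Since
$\bar B=0$, \eqref{dW} shows that
\[
\bar C_{1122}=-a,\qquad \bar C_{1222}=-b,\qquad \bar C_{2222}=a,
\]
and \eqref{dS} becomes
\[
(\bar\lambda_1-3\bar\lambda_2)\,a+4\bar\lambda\, b=0,\qquad
-4\bar\lambda\, a+(\bar\lambda_1-3\bar\lambda_2)\,b=0 .
\]
The determinant of this system is
$(\bar\lambda_1-3\bar\lambda_2)^2+16\bar\lambda^2$. If it vanished, we would have
$S=12\bar\lambda_2^2=\bar H\bar\lambda_1\le1$, contrary to \eqref{sup}. Hence
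$a=b=0$, and all the $\bar C_{ijkl}$ vanish. Because $S\geq2$, the three terms on
the right of \eqref{Simons} are nonnegative, so each of them tends to zero.
Therefore $S=2$ and $\inf|X|^2=\bar H^2=2$. By \eqref{sup}, $\sup|X|^2=2$ as
well.
\end{proof}

\noindent
The unbounded case rests on the following lemma.

\begin{lemma}\label{far}
Let $X:M^2\to\mathbb R^4$ be a complete Lagrangian self-shrinker with constant
$S>0$. There is a number $R$, depending only on $S$, such that $V\neq0$ and
$B=0$ at every point of $\Omega=\{p\in M:|X(p)|>R\}$.
\end{lemma}

\begin{proof}
The letter $c$ stands for positive constants that depend only on $S$. Put
$\rho=|V|$. On $\Omega$ we have $\rho^2>R^2-2S$ by \eqref{X}, so $\rho$ is as
large as we wish once $R$ is large. On $\Omega$ we use a frame with
$e_1=V/\rho$. Then
\begin{equation}\label{small}
C_{1ij}=\frac{B_{ij}}{\rho},\qquad A_{1l}=\frac1\rho\sum_mB_{lm}W_m .
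\end{equation}
Since $B$ is bounded and $S=C_{111}^2+3C_{112}^2+3C_{122}^2+C_{222}^2$, we have
$C_{222}^2\geq S/2$ for large $R$. We solve \eqref{dS} for $C_{222k}$. By
\eqref{small} and the bound for $\nabla C$,
\begin{equation}\label{c222}
|C_{222k}|\le\frac c\rho\,|B|,\qquad k=1,2 .
\end{equation}
The other components of $\nabla C$ are determined by \eqref{dW}:
\[
C_{1122}=B_{22}-C_{2222},\quad
C_{1112}=B_{12}-C_{1222},\quad
C_{1111}=B_{11}-B_{22}+C_{2222}.
\]
Using $B_{11}B_{22}\le\frac12|B|^2$ and \eqref{c222}, we find
\begin{align*}
\sum_{i,j}B_{ij}C_{11ij}
&=|B|^2-B_{11}B_{22}+(B_{11}-B_{22})C_{2222}-2B_{12}C_{1222}\\
&\geq\Bigl(\frac12-\frac c\rho\Bigr)|B|^2 .
\end{align*}
On the other hand, \eqref{dB} with $k=1$ reads
\[
\nabla_1B_{ij}=\rho\,C_{11ij}+C_{1ij}-\sum_lC_{ijl}A_{1l},
\]
and by \eqref{small} the last two terms are at most $c|B|/\rho$ in absolute
value. Consequently, for $R$ large enough,
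\begin{equation}\label{ode}
e_1(|B|^2)=2\sum_{i,j}B_{ij}\nabla_1B_{ij}
\geq\Bigl(\rho-c-\frac c\rho\Bigr)|B|^2\geq|B|^2\qquad\text{on }\Omega .
\end{equation}

Let $\gamma$ be the integral curve of $e_1$ that starts at a point $p\in\Omega$.
It has unit speed, and $|X|$ increases along it because $e_1(|X|^2)=2\rho$. On a
time interval $[0,T)$ it therefore stays in the set
\[
\{q\in M: d(p,q)\le T,\ |X(q)|\geq|X(p)|\}\subset\Omega,
\]
which is compact since $M$ is complete. Hence $\gamma(t)$ exists for all
$t\geq0$, and \eqref{ode} gives $|B|^2(\gamma(t))\geq e^t|B|^2(p)$. As $B$ is
bounded on $M$, we conclude that $B(p)=0$.
\end{proof}

\begin{theorem}\label{unbounded}
Let $X:M^2\to\mathbb R^4$ be a complete Lagrangian self-shrinker with constant
$S>0$. If $|X|$ is unbounded, then, after a unitary transformation, $X$ is a
Riemannian covering of $S^1(1)\times\mathbb R$.
\end{theorem}

\begin{proof}
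The open set $\Omega$ of Lemma \ref{far} is now nonempty. We work on a disc in
$\Omega$, again with $V=\rho e_1$. There $C_{1ij}=0$ by \eqref{small}, so
\[
W=C_{222}\,e_2,\qquad A_{22}=C_{222}^2=S>0 .
\]
Since $\nabla W=B=0$, the field $e_2$ is parallel, and hence so is $e_1$. By
\eqref{dV},
\[
1-S=\langle\nabla_{e_2}(\rho e_1),e_2\rangle=0,
\]
so $|W|=1$. By \eqref{GW}, $de_1=0$, that is, $e_1$ is a constant vector of
$\mathbb R^4$. Finally $X=\rho e_1-JW$, where $JW$ is a unit vector orthogonal to
$e_1$ and $Je_1$. The disc is thus mapped into the product of the line
$\mathbb Re_1$ and the unit circle of the complex line $(\mathbb Ce_1)^\perp$.
Lemma \ref{continuation} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S=0$, then $X$ is totally geodesic, so it covers a Lagrangian plane. This
plane contains the origin because $X^\perp=-\vec H=0$. Let $S>0$. If $|X|$ is
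bounded, Theorem \ref{bounded} and Lemma \ref{torus} give the Clifford torus.
Otherwise Theorem \ref{unbounded} gives the cylinder.
\end{proof}

\begin{remark}
Identity \eqref{key} also yields the pinching theorem of Li and Wang \cite{LW}
without the Gauss--Bonnet theorem. Let $M$ be compact and suppose that $S\le2$,
where $S$ need not be constant. At a maximum point of $|X|^2$ we have $V=0$ and
$H\lambda_2\geq1$, so \eqref{key} gives $|X|^2=H^2=2$ there. Hence
$H^2\le|X|^2\le2$ on $M$, and $\frac12\Delta|X|^2=2-H^2\geq0$ by \eqref{dV}. It
follows that $|X|^2\equiv2$, and Lemma \ref{torus} applies.
\end{remark}

\end{document}
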